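\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\risk}{\mathcal R}
\newcommand{\di}{\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\df}{\mathsf{df}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fro}[1]{\|#1\|_{\mathrm F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A rank argument for the excess risk of the Sample Minmax Predictor in misspecified logistic regression}
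\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mourtada and Ga\"iffas proved that their Sample Minmax Predictor (SMP) has expected excess risk $O((d+B^2R^2)/n)$ in logistic regression, for features of norm at most $R$, comparison parameters of norm at most $B$ and arbitrary labels. They also showed that $d$ may be replaced by the degrees of freedom of Ridge regression. We give a short, self-contained proof of this theorem in its dimension-free form. We flip each label in turn and record the changes in all fitted values in a single weighted matrix. This matrix has rank at most $d$, and the first-order optimality conditions show that its squared Frobenius norm is at most its trace. Its trace, which controls the excess risk, is therefore at most $d$. The proof forms no Hessian, inverts no matrix and uses no convexity of matrix functions. It also lowers the leading constant from $e$ to $\sqrt e$.
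\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that we observe $n$ independent copies of a pair $(X,Y)\in\R^d\times\{-1,1\}$ with $\|X\|\leq R$, and wish to assign probabilities $g(y|x)$ to the label of a new point. The quality of $g$ is measured by its logarithmic risk $\risk(g)=\E[-\log g(Y|X)]$, and the benchmark is the logistic model
\[
  f_\theta(y|x)=\sigma(y\ip{\theta}{x}),\qquad \sigma(u)=\frac{1}{1+e^{-u}},\qquad \|\theta\|\leq B .
\]
The conditional law of $Y$ given $X$ is arbitrary, so the model may be misspecified.

\paragraph{Proper and improper estimators.}
An estimator that stays within the model cannot in general reach the rate $1/n$ without paying a factor exponential in $BR$~\cite{hazan}. Averaged Bayesian mixtures avoid this factor, at the price of a $\log n$ term and of posterior integration~\cite{kakade,foster}. The Sample Minmax Predictor of Mourtada and Ga\"iffas~\cite{mg} needs only two penalized logistic fits per prediction, one for each possible label. The main guarantee of their paper \cite[Theorem~6 and Corollary~2]{mg} states that, for $\lambda\geq 2R^2/(n+1)$, the Ridge-regularized SMP satisfies
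\begin{equation}
  \label{eq:mg}
  \E\big[\risk(\wt f_{\lambda,n})\big]-\inf_{\theta\in\R^d}\Big\{\risk(f_\theta)+\frac\lambda2\|\theta\|^2\Big\}
  \leq e\cdot\frac{\df_{4\lambda}(\Sigma)}{n}.
\end{equation}
Here $\Sigma=\E[XX^\top]$ has eigenvalues $\mu_1,\dots,\mu_d$, and $\df_{s}(\Sigma)=\sum_k\mu_k/(\mu_k+s)\leq d$. The choice $\lambda=2R^2/(n+1)$ gives the rate $(ed+B^2R^2)/n$.

\paragraph{The existing proof.}
A short exchangeability argument reduces~\eqref{eq:mg} to the following question: how much does the fitted probability at a point move when the label of that point is flipped? The answer in~\cite{mg} is a second-order perturbation analysis. A stability lemma for strongly convex functions confines the new minimizer to a small ball. A third-derivative computation and Bach's self-concordance inequality~\cite[Proposition~1]{bach} compare the Hessians on this ball. The stability lemma is then applied again, on the ball and in the Hessian norm. Exchangeability turns the resulting inverse-Hessian quadratic form into a trace, which is finally bounded through the concavity and monotonicity of $A\mapsto\tr[(A+\lambda I)^{-1}A]$ on positive matrices.

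\subsection{Our contributions}

\paragraph{A rank argument.}
We replace the perturbation analysis by one elementary fact, valid for any real square matrix $T$, symmetric or not:
\begin{equation}
  \label{eq:fact}
  \sum_{i,j}T_{ij}^2\leq\tr T\qquad\Longrightarrow\qquad \tr T\leq\rank T .
\end{equation}
Rather than estimating the effect of one flip, we consider all flips together. Up to weights, $T_{ij}$ is the change in the linear score of point $j$ when label $i$ is flipped. Scores are linear in the parameter, so $\rank T\leq d$. The optimality conditions give the hypothesis of~\eqref{eq:fact} row by row, and $\tr T$ controls the excess risk. To obtain degrees of freedom in place of $d$, we treat the penalty as $d$ additional observations, which take up the rest of the available trace. Expectations are taken only once, at the end, where Jensen's inequality for scalars suffices.

\paragraph{What is proved.}
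Theorem~\ref{thm:main} contains~\eqref{eq:mg}, for the same estimator and under the same assumption, with $\sqrt e/(n+1)$ in place of $e/n$. Its proof relies on no result from~\cite{mg} or elsewhere. The general excess risk bound \cite[Theorems~1 and~2]{mg}, which motivates SMP, already has a proof of a few lines. We include it for completeness and claim no novelty there. We do not revisit the multinomial and Gaussian examples of~\cite{mg}.

\subsection{Related work}

\paragraph{Analyses of SMP and other improper estimators.}
We know of no proof of~\eqref{eq:mg} other than the original one. Mourtada and Rosasco~\cite{mr} adapted its exchangeability and matrix convexity arguments to Ridge regression. More recent guarantees for improper logistic regression~\cite{qrz,dcz,qx} concern other procedures, based on exponential weights or on level-set aggregation. Qian and Xu~\cite{qx} quote the SMP bound in leave-one-out form, which is also the form in which we prove it.

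\paragraph{Ideas that we borrow.}
From~\cite{mg} we keep the reduction to label flips (Step~1 of our proof), the remark that a flip tilts the objective by a linear function, and the crude bound on the displacement of the minimizer. The leave-one-out principle is older; see for instance Forster and Warmuth~\cite{fw}. We still use the scalar inequality $|\sigma''|\leq\sigma'$, from which self-concordance derives~\cite{bach}. The resulting bound on the secant slopes of $\sigma$ is known from logistic bandits~\cite{faury}. Implication~\eqref{eq:fact} is a form of the classical rank--trace inequality, whose uses in combinatorics are surveyed by Alon~\cite{alon}. Writing a Ridge penalty as extra observations is classical as well~\cite{marquardt}. Our Lemma~\ref{lem:count} can be read as an inverse-free version of the fact that Ridge leverage scores sum to the degrees of freedom~\cite{am}. What we add is the observation that the nonlinear flip responses satisfy its hypothesis directly.

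\subsection{Outline and notation}

Section~\ref{sec:general} recalls the general bound, Section~\ref{sec:logistic} states the result for logistic regression, and Section~\ref{sec:conclusion} concludes. All proofs are in Section~\ref{sec:proofs}. We write $\|\cdot\|$ for the Euclidean norm, $\fro{T}^2=\sum_{i,j}T_{ij}^2$, and $N=n+1$. The pairs $(X,Y),(X_1,Y_1),(X_2,Y_2),\dots$ are independent and identically distributed, and estimators are trained on $(X_i,Y_i)_{i\leq n}$ unless stated otherwise.

\section{General excess risk bound}
\label{sec:general}

In this section only, the feature and label spaces and the loss $\ell$ are arbitrary, and $\risk(g)=\E[\ell(g(X),Y)]$. Fix a class $\F$ of predictors and a penalty $\phi:\F\to\R$, and put $\ell_\phi(f;x,y)=\ell(f(x),y)+\phi(f)$. Let $\wh f^{(x,y)}$ minimize over $\F$ the sum of $\ell_\phi$ over the training sample augmented with $(x,y)$. As in~\cite{mg}, minimizers are assumed to exist and to be chosen symmetrically in the data, and expectations are assumed to be well defined.

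\begin{proposition}[{\cite[Theorems~1 and~2]{mg}}]
  \label{prop:general}
  Every estimator $\wh g_n$ satisfies
  \[
    \E[\risk(\wh g_n)]-\inf_{f\in\F}\{\risk(f)+\phi(f)\}
    \leq\E\Big[\sup_y\big\{\ell(\wh g_n(X),y)-\ell_\phi(\wh f^{(X,y)};X,y)\big\}\Big].
  \]
  SMP is defined as the prediction that minimizes this supremum at each $X=x$. For the loss $\ell(p,y)=-\log p(y)$ on densities with respect to a measure $\nu$, let $q_x(y)=\wh f^{(x,y)}(y|x)\,e^{-\phi(\wh f^{(x,y)})}$ and $C_x=\int q_x\,\di\nu$. If $0<C_x<\infty$, then SMP predicts $q_x/C_x$, and the supremum equals $\log C_x$.
\end{proposition}

\section{Logistic regression}
\label{sec:logistic}

\subsection{Setting}

We return to the logistic model, with penalty $\lambda\|\theta\|^2/2$ for some $\lambda>0$. For $x\in\R^d$ and $y\in\{-1,1\}$, let
\[
  \wh\theta^{(x,y)}=\argmin_{\theta\in\R^d}\Big\{-\sum_{i=1}^n\log f_\theta(Y_i|X_i)-\log f_\theta(y|x)+\frac{\lambda(n+1)}{2}\|\theta\|^2\Big\},
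\]
which exists and is unique by strong convexity. The Ridge-regularized SMP is
\begin{equation}
  \label{eq:smp}
  \wt f_{\lambda,n}(y|x)=\frac{q_x(y)}{q_x(1)+q_x(-1)},\qquad
  q_x(y)=\sigma\big(y\ip{\wh\theta^{(x,y)}}{x}\big)\,e^{-\lambda\|\wh\theta^{(x,y)}\|^2/2}.
\end{equation}

\subsection{Excess risk bounds for Ridge-regularized SMP}

\begin{theorem}
  \label{thm:main}
  Assume that $\|X\|\leq R$ almost surely. Let $\lambda>0$ and $\rho=R^2/(\lambda(n+1))$. Then
  \begin{equation}
    \label{eq:main}
    \E\big[\risk(\wt f_{\lambda,n})\big]-\inf_{\theta\in\R^d}\Big\{\risk(f_\theta)+\frac\lambda2\|\theta\|^2\Big\}
    \leq e^{\rho}\cdot\frac{\df_{4\lambda}(\Sigma)}{n+1}.
  \end{equation}
  In particular, if $\lambda\geq2R^2/(n+1)$, then $e^\rho\leq\sqrt e$ and~\eqref{eq:mg} holds.
\end{theorem}

Bounding $\df_{4\lambda}(\Sigma)$ by $d$ and restricting the infimum to a ball gives the finite-dimensional rate.

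\begin{corollary}
  \label{cor:finite}
  If $\|X\|\leq R$ almost surely and $\lambda=2R^2/(n+1)$, then for every $B>0$,
  \[
    \E\big[\risk(\wt f_{\lambda,n})\big]-\inf_{\|\theta\|\leq B}\risk(f_\theta)\leq\frac{\sqrt e\,d+B^2R^2}{n+1}.
  \]
\end{corollary}

\paragraph{Comparison with the original statement.}
Keeping track of $\rho$ in the proof of~\cite{mg} would give~\eqref{eq:main} with the factor $e^{2\rho}$. The quantitative gain is thus a halved exponent. Theorem~\ref{thm:main} also holds for features in a separable Hilbert space, as in kernel methods; see Remark~\ref{rem:hilbert}.

\section{Conclusion}
\label{sec:conclusion}

The fast rate of SMP in logistic regression follows from a dimension count: the responses to the $n+1$ label flips lie in a $d$-dimensional space, so few of them can be concentrated on their own sample point. The argument leaves two limitations of~\eqref{eq:mg} in place.
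\begin{itemize}
\item It controls a leave-one-out average, and hence the expected risk, but gives no deviation bound.
\item The factor $e^\rho$ restricts its useful range to $\lambda\gtrsim R^2/n$, so the dependence on $BR$ in Corollary~\ref{cor:finite} remains quadratic.
\end{itemize}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of the general bound (Section~\ref{sec:general})}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $\wh f=\wh f^{(X_N,Y_N)}$. By symmetry and then by optimality, for every $f\in\F$,
\[
  \E\big[\ell_\phi(\wh f;X_N,Y_N)\big]=\E\Big[\frac1N\sum_{i=1}^N\ell_\phi(\wh f;X_i,Y_i)\Big]\leq\risk(f)+\phi(f).
\]
Subtract this from $\E[\risk(\wh g_n)]=\E[\ell(\wh g_n(X_N),Y_N)]$ and replace $Y_N$ by the worst $y$. For the logarithmic loss and a density $p$, the supremum is $c=\sup_y\log(q_x(y)/p(y))$. Integrating $q_x\leq e^cp$ gives $c\geq\log C_x$, with equality for $p=q_x/C_x$.
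\end{proof}

\subsection{Proofs for logistic regression (Section~\ref{sec:logistic})}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N=n+1$ observations, and put $\Lambda=\lambda N$ and $Z_j=-Y_jX_j$. The penalized loss and its gradient are
\[
  L(\theta)=\sum_{j=1}^N\log\big(1+e^{\ip{\theta}{Z_j}}\big)+\frac\Lambda2\|\theta\|^2,\qquad
  \nabla L(\theta)=\sum_{j=1}^N\sigma(\ip{\theta}{Z_j})Z_j+\Lambda\theta .
\]
Let $\wh\theta$ minimize $L$, and let $\wh\theta+\delta_i$ be the minimizer after $Y_i$ is flipped. Since $\log(1+e^{-u})=\log(1+e^u)-u$, the flip subtracts $\ip{\theta}{Z_i}$ from $L(\theta)$. Thus $\nabla L(\wh\theta)=0$ and $\nabla L(\wh\theta+\delta_i)=Z_i$. Write
\[
  u_j=\ip{\wh\theta}{Z_j},\qquad t_{ij}=\ip{\delta_i}{Z_j},\qquad a_{ij}=\sigma(u_j+t_{ij})-\sigma(u_j).
\]

\emph{Step 1: leaving one point out.}
Let $\wt f^{-i}$ be SMP trained on all observations but the $i$-th. Its two fits at $X_i$ are $\wh\theta$ and $\wh\theta+\delta_i$. So in~\eqref{eq:smp} the numerator for the label $Y_i$ is $\sigma(-u_i)e^{-\lambda\|\wh\theta\|^2/2}$, and the denominator is at most $\sigma(-u_i)+\sigma(u_i+t_{ii})=1+a_{ii}$. Taking logarithms, using $\log(1+a)\leq a$ and summing over $i$, we get
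\begin{equation}
  \label{eq:loo}
  \sum_{i=1}^N-\log\wt f^{-i}(Y_i|X_i)\leq L(\wh\theta)+\sum_{i=1}^Na_{ii}.
\end{equation}

\emph{Step 2: the optimality conditions.}
The inner product of $Z_i=\nabla L(\wh\theta+\delta_i)-\nabla L(\wh\theta)$ with $\delta_i$ reads
\begin{equation}
  \label{eq:energy}
  t_{ii}=\sum_{j=1}^Na_{ij}t_{ij}+\Lambda\|\delta_i\|^2 .
\end{equation}
As $\sigma$ is increasing, $a_{ij}t_{ij}\geq0$. Hence $\Lambda\|\delta_i\|^2\leq t_{ii}\leq R\|\delta_i\|$, and so $|t_{ij}|\leq R\|\delta_i\|\leq R^2/\Lambda=\rho$. Now $a_{ij}=t_{ij}\int_0^1\sigma'(u_j+st_{ij})\,\di s$. Because $|(\log\sigma')'|=|1-2\sigma|\leq1$, the integrand lies between $e^{-s\rho}\sigma'(u_j)$ and $e^{s\rho}\sigma'(u_j)$. The integral therefore lies between $w_j$ and $e^\rho w_j$, where $w_j=\sigma'(u_j)\int_0^1e^{-s\rho}\,\di s\leq1/4$. Together with~\eqref{eq:energy} and $t_{ii}\geq0$, this gives
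\begin{equation}
  \label{eq:rows}
  \sum_{j=1}^Nw_jt_{ij}^2+\Lambda\|\delta_i\|^2\leq t_{ii}
  \qquad\text{and}\qquad a_{ii}\leq e^\rho w_it_{ii}.
\end{equation}

\emph{Step 3: counting dimensions.}
Multiplied by $w_i$, the first inequality in~\eqref{eq:rows} is the hypothesis of Lemma~\ref{lem:count} below, for $b_i=\sqrt{w_i}\,\delta_i$ and $v_j=\sqrt{w_j}\,Z_j$. Apply the lemma in an orthonormal eigenbasis $(e_k)$ of $\Sigma$, and set $\wh\mu_k=N^{-1}\sum_j\ip{X_j}{e_k}^2$. Since $h_k\leq N\wh\mu_k/4$ and $\ip{b_i}{v_i}=w_it_{ii}$,
\begin{equation}
  \label{eq:sum}
  \sum_{i=1}^Na_{ii}\leq e^\rho\sum_{i=1}^N\ip{b_i}{v_i}\leq e^\rho\sum_{k=1}^d\frac{\wh\mu_k}{\wh\mu_k+4\lambda}.
\end{equation}

It remains to take expectations in~\eqref{eq:loo} and divide by $N$. Each term on the left has mean $\E[\risk(\wt f_{\lambda,n})]$. For every $\theta$, we have $\E L(\wh\theta)\leq\E L(\theta)=N\{\risk(f_\theta)+\lambda\|\theta\|^2/2\}$. Finally, $\E\wh\mu_k=\mu_k$ and $m\mapsto m/(m+4\lambda)$ is concave on $[0,\infty)$, so the right-hand side of~\eqref{eq:sum} has mean at most $e^\rho\,\df_{4\lambda}(\Sigma)$.
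\end{proof}

\begin{lemma}[Dimension count]
  \label{lem:count}
  Let $\Lambda>0$, and let $b_1,\dots,b_N,v_1,\dots,v_N\in\R^d$ satisfy
  \[
    \sum_{j=1}^N\ip{b_i}{v_j}^2+\Lambda\|b_i\|^2\leq\ip{b_i}{v_i}\qquad(1\leq i\leq N).
  \]
  For any orthonormal basis $(e_k)$, with $h_k=\sum_{j=1}^N\ip{v_j}{e_k}^2$, we have
  $\displaystyle\sum_{i=1}^N\ip{b_i}{v_i}\leq\sum_{k=1}^d\frac{h_k}{h_k+\Lambda}$.
\end{lemma}

\begin{proof}
For $1\leq k\leq d$, append $v_{N+k}=\sqrt\Lambda\,e_k$ and $b_{N+k}=v_{N+k}/(h_k+\Lambda)$. The matrix $T=(\ip{b_i}{v_j})_{i,j\leq N+d}$ has rank at most $d$, and each of its rows satisfies $\sum_jT_{ij}^2\leq T_{ii}$. Indeed, for $i\leq N$ this is the hypothesis, and for $i=N+k$ both sides equal $\Lambda/(h_k+\Lambda)$. Let $P$ be the orthogonal projection onto the range of $T$, so that $PT=T$ and $\fro{P}^2=\rank T$. Then
\[
  0\leq\fro{T-P}^2=\fro{T}^2-2\tr T+\rank T\leq d-\tr T .
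\]
Hence $\sum_{i\leq N}T_{ii}\leq d-\sum_k\Lambda/(h_k+\Lambda)=\sum_kh_k/(h_k+\Lambda)$.
\end{proof}

\begin{remark}[Infinite dimension]
  \label{rem:hilbert}
  Let $(e_k)_{k\geq1}$ be an orthonormal basis of a separable Hilbert space. Apply Lemma~\ref{lem:count} in the span of $e_1,\dots,e_K$ and of the vectors $b_i,v_j$, after completing $e_1,\dots,e_K$ to an orthonormal basis of this span. The added basis vectors contribute at most $\Lambda^{-1}\sum_{k>K}h_k$, which tends to $0$ as $K\to\infty$. So the lemma holds with $d=\infty$. The operator $\Sigma$ is trace class and thus has an orthonormal eigenbasis, and the rest of the proof of Theorem~\ref{thm:main} is unchanged.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{alon}
N.~Alon. Perturbed identity matrices have high rank: proof and applications.
\emph{Combinatorics, Probability and Computing}, 18:3--15, 2009.

\bibitem{bach}
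F.~Bach. Self-concordant analysis for logistic regression.
\emph{Electronic Journal of Statistics}, 4:384--414, 2010.

\bibitem{dcz}
F.~Di~Gennaro, S.~Chakraborty and N.~Zhivotovskiy. Efficient logistic regression with mixture of sigmoids.
arXiv:2604.02920, 2026.

\bibitem{am}
A.~El~Alaoui and M.~W.~Mahoney. Fast randomized kernel methods with statistical guarantees.
arXiv:1411.0306, 2014.

\bibitem{faury}
L.~Faury, M.~Abeille, C.~Calauz\`enes and O.~Fercoq. Improved optimistic algorithms for logistic bandits.
In \emph{International Conference on Machine Learning}, 2020.

\bibitem{fw}
J.~Forster and M.~K.~Warmuth. Relative expected instantaneous loss bounds.
\emph{Journal of Computer and System Sciences}, 64(1):76--102, 2002.

\bibitem{foster}
D.~J.~Foster, S.~Kale, H.~Luo, M.~Mohri and K.~Sridharan. Logistic regression: the importance of being improper.
In \emph{Conference on Learning Theory}, 2018.

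\bibitem{hazan}
E.~Hazan, T.~Koren and K.~Y.~Levy. Logistic regression: tight bounds for stochastic and online optimization.
In \emph{Conference on Learning Theory}, 2014.

\bibitem{kakade}
S.~M.~Kakade and A.~Y.~Ng. Online bounds for Bayesian algorithms.
In \emph{Advances in Neural Information Processing Systems 17}, 2005.

\bibitem{marquardt}
D.~W.~Marquardt. Generalized inverses, ridge regression, biased linear estimation, and nonlinear estimation.
\emph{Technometrics}, 12(3):591--612, 1970.

\bibitem{mg}
J.~Mourtada and S.~Ga\"iffas. An improper estimator with optimal excess risk in misspecified density estimation and logistic regression.
\emph{Journal of Machine Learning Research}, 23(31):1--49, 2022. Statement numbers refer to arXiv:1912.10784.

\bibitem{mr}
J.~Mourtada and L.~Rosasco. An elementary analysis of ridge regression with random design.
arXiv:2203.08564, 2022.

\bibitem{qrz}
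J.~Qian, A.~Rakhlin and N.~Zhivotovskiy. Refined risk bounds for unbounded losses via transductive priors.
arXiv:2410.21621, 2024.

\bibitem{qx}
J.~Qian and J.~Xu. Multiplicative oracle inequalities for transductive learning via level-set aggregation.
arXiv:2603.02043, 2026.

\end{thebibliography}

\end{document}
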